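\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Situation}[Theorem]{Situation}
\newtheorem{Construction}[Theorem]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
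\newcommand{\cT}{\mathcal T}
\newcommand{\bO}{\mathbf O}
\newcommand{\bL}{\mathbf L}
\newcommand{\bE}{\mathbf E}
\newcommand{\bT}{\mathbf T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\kb}{\overline k}
\newcommand{\wt}{\widetilde}

\title{Close fields, affine Springer fibers and the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an affine Springer fiber of an unramified reductive group is determined by the ring of integers and the group element modulo $\pi^n$, as soon as $n$ exceeds the extended discriminant valuation. The same holds for twisted affine Springer fibers and for twisted $\kappa$-orbital integrals on parahoric Hecke algebras, in every characteristic. This makes the local constancy theorem of Bartling and Ito effective. For the unit double coset the bound is best possible.
\end{abstract}
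\maketitle

\section{Introduction}

Bartling and Ito \cite{BI} proved that lattice quotients of affine Springer fibers, and with them twisted $\kappa$-orbital integrals, are locally constant along a sequence of local fields converging to a function field. Their proof rests on finite presentation over a profinite base, and it does not say how close two fields have to be. In this paper we give an explicit answer. In the simplest case it reads as follows: if the discriminant of $\gamma\in G(\cO)$ is nonzero in $\cO/\pi^n$, then the affine Springer fiber of $\gamma$ depends only on the ring $\cO/\pi^n$ and on the image of $\gamma$ in $G(\cO/\pi^n)$. One digit less does not suffice. There is no restriction on the residue characteristic, and $\gamma$ may be wildly ramified.

\subsection{Main results and outline of the method}
Let $k$ be a finite field of characteristic $p$. Let $F,F'$ be non-archimedean local fields with residue field $k$, rings of integers $\cO,\cO'$ and uniformizers $\pi,\pi'$. We fix $n\geq1$ and an isomorphism $\cO/\pi^n\simeq\cO'/\pi'^n$ which is the identity on $k$ and sends $\pi$ to $\pi'$. Each field may have either characteristic, and $F=F'$ is allowed.

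Let $G$ be a reductive group scheme over $W(k)$, with a Borel subgroup $B_0=T_0U_0$. Let $x$ be a Frobenius-fixed point of the apartment $\cA$ of $T_0$. The parahoric group schemes attached to $x$ over $\cO$ and $\cO'$ are specializations of one smooth affine group scheme $\cP=\cP_x$ over $W(k)[[t]]$ \cite[Proposition 2.16]{BI}.

Fix $r\geq1$, and let a tilde denote the unramified extension of degree $r$. The untwisted case is $r=1$. The Iwahori--Weyl groups of $G$ over $\wt F$ and $\wt F'$ are the same, and each element $w$ has a representative $\dot w$ over $W(\wt k)[[t]][1/t]$ \cite[Lemma 2.15]{BI}. We put
\[
\ell_x(w):=\sum_{\alpha>0}|\alpha(wx-x)|,
\]
the sum being over the positive absolute roots. Thus $\ell_x(1)=0$, and $\ell_x(w)=\langle2\rho,\mu\rangle$ if $w$ is the translation by a dominant cocharacter $\mu$.

\begin{Definition}
Elements $\delta\in G(\wt F)$ and $\delta'\in G(\wt F')$ are \emph{$n$-congruent of type $w_0$} if $\delta=h_1\dot w_0h_2$ and $\delta'=h_1'\dot w_0h_2'$, where $h_i\in\cP(\wt\cO)$ and $h_i'\in\cP(\wt\cO')$ have the same reduction modulo $\pi^n$.
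\end{Definition}

Let $\sigma$ be the Frobenius, and suppose that $\gamma=N(\delta)=\delta\sigma(\delta)\cdots\sigma^{r-1}(\delta)$ is regular semisimple, with connected centralizer $T$. We put
\[
d(\gamma):=v\bigl(\det(1-\Ad\gamma\mid\mathfrak g/\mathfrak t)\bigr),\qquad v(\pi)=1.
\]
The connected $\sigma$-centralizer $T_\delta$ of $\delta$ is the $F$-form of $T$ with Frobenius $\Ad(\delta)\sigma$. Let $\Lambda_\delta\subset X_*(T_\delta)$ be the inertia invariants, viewed as an \'etale group scheme over $k$. Each class $\xi$ in $\cD_\delta:=\ker(H^1(F,T_\delta)\to H^1(\wt F,G))$ defines a stable $\sigma$-conjugate $\delta(\xi)$ of $\delta$. We write $X^w_\delta$ for the twisted affine Springer fiber attached to $\delta$ and the Schubert cell of $w$ \cite[Definition 4.10]{BI}; it is recalled in Section \ref{ss:polygons}. For $r=1$ it is $\{g\in LG/L^+\cP: g^{-1}\delta g\in L^+\cP\,\dot w\,L^+\cP\}$. The group $\Lambda_\delta$ acts on it through $\lambda\mapsto\lambda(\pi)$.

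\begin{Theorem}\label{thm:main}
Let $\delta$ and $\delta'$ be $n$-congruent of type $w_0$. Assume that $\gamma=N(\delta)$ is regular semisimple and that $n>d(\gamma)+r\ell_x(w_0)$.
\begin{enumerate}
\item The element $\gamma'=N(\delta')$ is regular semisimple and $d(\gamma')=d(\gamma)$. There is an isomorphism $X_*(T_\delta)\simeq X_*(T_{\delta'})$ which matches the roots, the images of the inertia groups and the cosets of Frobenius. It identifies $\Lambda_\delta$ with $\Lambda_{\delta'}$ and $\cD_\delta$ with $\cD_{\delta'}$.
\item For every $w$ with $n>d(\gamma)+r\ell_x(w)$ and every $\xi\in\cD_\delta$, there is a $\Lambda_\delta$-equivariant isomorphism of perfect ind-schemes over $k$
\[
X^w_{\delta(\xi)}\simeq X^w_{\delta'(\xi)}.
\]
In particular $X^w_\delta\simeq X^w_{\delta'}$.
\end{enumerate}
\end{Theorem}

We normalize measures as in \cite[Section 5.1]{BI}. Let $f\mapsto f'$ be the isomorphism of parahoric Hecke algebras which matches the characteristic functions $1_w$ of the double cosets.

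\begin{Theorem}\label{thm:integrals}
In the setting of Theorem \ref{thm:main}, let $f$ be a linear combination of functions $1_w$ with $n>d(\gamma)+r\ell_x(w)$. Then, for every character $\kappa$ of $H^1(F,T_\delta)\simeq H^1(F',T_{\delta'})$,
\[
TO_\delta(f)=TO_{\delta'}(f')\quad\text{and}\quad TO^\kappa_\delta(f)=TO^\kappa_{\delta'}(f').
\]
\end{Theorem}

For $w=w_0=1$ the condition is $n>d(\gamma)$, and it cannot be weakened.

\begin{Theorem}\label{thm:sharp}
Let $G$ be split and not a torus, and let $k$ be large enough in terms of $G$. For every $F$ there are infinitely many $d$ for which one can find regular semisimple $\gamma,\gamma'\in G(\cO)$ with
\[
d(\gamma)=d,\qquad\gamma\equiv\gamma'\bmod\pi^d,\qquad SO_\gamma(1_{G(\cO)})\neq SO_{\gamma'}(1_{G(\cO)}).
\]
\end{Theorem}

We do not determine the best coefficient of $\ell_x$. It cannot be lowered below $1/2$; see Remark \ref{rem:length}.

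The proof joins $(F,\delta)$ to $(F',\delta')$ by a family over the perfect affine line which is constant modulo $\pi^n$. Put $2e=d(\gamma)+r\max(\ell_x(w_0),\ell_x(w))$. We show that the affine Springer fiber lies within distance $e$ of a flat in the building. A tube of radius less than $n/2$ around an apartment can be described by lattices between $\pi^n\mathsf M$ and $\mathsf M$, so it is the same for all fields in the family. Next we conjugate the family of elements into a Levi subgroup, by solving a system of equations whose Jacobian has valuation at most $e$. This costs $e$ digits, and the remaining $n-e>e$ digits determine the action on the tube. Groups of type $G_2$ need a further argument here. Finally, the connectedness of the base lets us descend the resulting isomorphism to $k$ by Lang's theorem.

\subsection{Relation to previous work}
If $\{\delta_i\}$ is a family as in \cite{BI}, then for each $n$ the elements $\delta_i$ and $\delta_\infty$ are $n$-congruent for large $i$. So Theorems \ref{thm:main} and \ref{thm:integrals} are effective forms of the local constancy deduced from \cite[Theorems 4.7 and 4.12]{BI} and of \cite[Theorem 5.4]{BI}. They also identify the fibers themselves, and not only their lattice quotients. As in \cite{BI}, we treat only unramified groups and parahoric level.

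For $\GL_N$, Lemaire \cite{Le} obtained by harmonic analysis a level of closeness which suffices for orbital integrals, with test functions of any level. Over a fixed function field, local constancy of affine Springer fibers goes back to Ng\^o \cite[Section 3.5]{Ng}. The number $d(\gamma)+\langle2\rho,\mu\rangle$ is the extended discriminant valuation of Bouthier \cite{Bo} and Chi \cite{Ch}. We know of no earlier explicit bound for general unramified groups in arbitrary characteristic.

Several of our tools have precedents. Congruence of double cosets is due to Kazhdan \cite{Ka}, and the lifting of Eisenstein polynomials to Deligne \cite{De}. Bando \cite{Ba} used a connected family of rings joining equal and mixed characteristic to compare affine Grassmannians. Balls in the building of $\GL_N$ are compared through lattices in \cite{dST}. Section \ref{s:distance} is a quantitative form of the finiteness argument of Kazhdan--Lusztig \cite{KL}, and it subdivides paths as in the theory of folded galleries \cite{GL}.

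\subsection{Structure of the article}
Section \ref{s:family} constructs the family and compares the buildings of its fibers. Section \ref{s:distance} contains the distance bound. In Section \ref{s:classes} we trivialize conjugacy classes in the family. The three theorems are proved in Section \ref{s:proofs}.

\section{Reductive groups in a connected family of close fields}\label{s:family}

In this section we construct a family of fields containing $\breve F$ and $\breve F'$. We then show that a tube around the standard apartment does not vary in this family.

\subsection{Metrics on buildings}
Put $L=\breve F$; the group $G$ splits over $W(\kb)$. For a complete discretely valued field $K$ with residue field $\kb$, let $\cB(K)$ be the reduced building of $G_K$. Its standard apartment is $\cA=X_*(T_{0,\mathrm{ad}})\otimes\mathbb R$, with origin $o$, and a root element $u_\alpha(c)$ fixes $z\in\cA$ if and only if $v(c)+\alpha(z)\geq0$. On a finite extension $E/L$ we keep $v(\pi)=1$, so that $\cB(L)\subset\cB(E)$.

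Let $V$ be the direct sum, over the simple factors of the split adjoint group, of the Weyl modules over $\mathbb Z$ whose highest weight is the highest short root. (In a simply laced factor all roots count as short.) The nonzero weights of $V$ are the short roots. We use the norms
\[
|z|=\sum_{\alpha>0}|\alpha(z)|,\qquad\|z\|=\max_\alpha|\alpha(z)|,\qquad\|z\|_V=\max_{\alpha\text{ short}}|\alpha(z)|
\]
on $\cA$, and the Euclidean norm with square $\sum_{\alpha\text{ short}}\alpha(z)^2$. They define metrics $|z,z'|$, $\|z,z'\|$, and so on, which are convex along pairs of geodesics. Indeed, given a point and a segment, one can cut the segment into finitely many pieces, each lying in an apartment with the point. This gives the triangle inequality. It also shows that the homothety of ratio $u\leq1$ about the point multiplies distances by at most $u$, which gives convexity. For a Levi subgroup $M$, we define $|\cdot|_M$, $\|\cdot\|_M$ and $d_M$ using only the roots of $M$.

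Let $\kappa_G\colon G(K)\to\pi_1(G)$ be the Kottwitz homomorphism. The map $g\mapsto(gx,\kappa_G(g))$ embeds $G(K)/\cP(\cO_K)$ into $\cB(K)\times\pi_1(G)$.

\subsection{The family}

\begin{Construction}
Write $p=f(\pi)$ in $\cO$ and $p=f'(\pi')$ in $\cO'$, where $f,f'\in tW(k)[[t]]$ have Teichm\"uller coefficients. Then $f\equiv f'\bmod t^n$. Put $R=\kb[s^{1/p^\infty}]$ and
\[
\bO:=W(R)[[t]]/\bigl(p-f-[s](f'-f)\bigr),\qquad\bL:=\bO[1/t].
\]
Since $p$ is a nonzerodivisor in $W(R)$, the ring $\bO$ is $t$-torsion free and $t$-adically complete, with $\bO/t=R$. For $a\in\kb$, the substitution $s\mapsto a$ maps $\bO$ onto a complete discrete valuation ring $\cO_a$ with uniformizer $t$ and fraction field $L_a$. We have $L_0=L$ and $L_1=\breve F'$. The Frobenius $\sigma$ acts on $\bO$ through $\kb$, fixing $s$ and $t$.

Let $E/L$ be a finite extension with uniformizer $\varpi$. We lift the coefficients of the Eisenstein polynomial of $\varpi$ digit by digit, that is, by $\sum[c_i]\pi^i\mapsto\sum[c_i]t^i$. This defines $\bO_E=\bO[\varpi]$ and $\bE=\bO_E[1/t]$. Each fiber $E_a$ is a totally ramified field extension of $L_a$.
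\end{Construction}

Elements over the family are written in bold type. The fiber of $\bm c$ at $a$ is $\bm c(a)$, and $c$ means $\bm c(0)$. Each $\bm c\in\bE$ has a unique expansion $\sum[c_i]\varpi^i$ with \emph{digits} $c_i\in R$. The $\varpi$-adic valuation, normalized by $v(t)=1$, satisfies $v(\bm c)=\min_av(\bm c(a))$. An element is a unit of $\bE$ if and only if its leading digit lies in $R^\times=\kb^\times$.

It is convenient to adjoin to $\bO_E$ all positive real powers of $\varpi$; the result is free over $\bO_E$ on the $\varpi^c$ with $0\leq c<1$. For $0<\rho\leq n$, let $\bO^{(\rho)}$ be the set of elements of this ring whose digits in valuation less than $\rho$ lie in $\kb$. This set is a subring, because $\bO_E/t^n$ contains $\cO_E/\pi^n$ as the set of elements with digits in $\kb$. A \emph{monomial} is a point of $T_0$ on which every character is a real power of $\varpi$. Monomials act transitively on $\cA$.

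\begin{Definition}
An element $\bm g\in G(\bE)$ is \emph{$\rho$-constant at $z\in\cA$} if $\bm g\in\zeta'G(\bO^{(\rho)})\zeta^{-1}$ for monomials $\zeta,\zeta'$ with $\zeta o=z$. All its fibers then map $z$ to $\zeta'o\in\cA$. It has \emph{depth at least $\rho$ at $z$} if $\zeta^{-1}\bm g\zeta\equiv1$ modulo elements of valuation at least $\rho$.
\end{Definition}

\begin{Remark}\label{rem:constant}
Constancy is preserved by inverses and products, at the appropriate points. It is also preserved by the projection of a parabolic subgroup containing $T_0$ onto its Levi factor. For elements of $N_G(T_0)$ it does not depend on $z$.

In a faithful representation with a weight basis, constancy says that each matrix entry has valuation at least a number $c$ prescribed by $\zeta,\zeta'$, and has digits in $\kb$ below valuation $c+\rho$. So for elements of $G(\bL)$ the notion does not depend on $E$. The matrix entries, divided by the corresponding $t^{\lceil c\rceil}$ for $\zeta=\zeta'$, are regular functions on $\cP_z$; by the proof of \cite[Proposition 2.16]{BI} this can be checked over $W(\kb)[1/p][[t]]$, where it is clear. Hence an element of $\cP_z(\bO)$ whose reduction lies in $\cP_z(\cO_L/\pi^n)$ is $n$-constant at $z$.
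\end{Remark}

\begin{Lemma}\label{lem:lift}
Let $M\supset T_0$ be a Levi subgroup and $g\in M(E)$. Let $z,z'\in\cA$ satisfy $gz,gz'\in\cA$.
\begin{enumerate}
\item There is a lift $\bm g^0\in M(\bE)$ of $g$ which is $n$-constant at both $z$ and $z'$, and for which $\kappa_G(\bm g^0(a))$ is independent of $a$.
\item Let $\bm g\in M(\bE)$ be a lift of $g$ which is $\rho$-constant at $z$, and suppose that $\rho':=\rho-\|z,z'\|_M$ is positive. Then $(\bm g^0)^{-1}\bm g$ has depth at least $\rho'$ at $z'$. In particular $\bm g$ is $\rho'$-constant at $z'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The apartments $\cA$ and $g^{-1}\cA$ both contain $z$ and $z'$. So $g$ is the product of an element of $N_M(T_0)(W(\kb))$, an element of $T_0(E)$, and root elements of $M$ fixing $z$ and $z'$ \cite[7.4.9]{BT}. Lifting the coordinates digit by digit gives (1).

In (2), the element $(\bm g^0)^{-1}\bm g$ is $\rho$-constant at $z$ and has fiber $1$ at $s=0$. Hence it has depth at least $\rho$ at $z$. This means that it lies in the big cell of $M$, with root coordinates satisfying $v(\bm c_\alpha)+\alpha(z)\geq\rho$ and with torus part congruent to $1$ in valuation less than $\rho$. The claim follows.
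\end{proof}

Whenever we choose a constant lift below, we choose it as in (1).

\subsection{Tubes around the standard apartment}
Let $\cT_a=\{z\in\cB(L_a):\|z,\cA\|_V<n/2\}$, a convex set. Let $\Gr_a$ be the perfect affine flag variety of $\cP$ over $\cO_a$. We say that a point of $\Gr_a(\kb)$ lies in the tube if its image in $\cB(L_a)$ lies in $\cT_a$.

\begin{Proposition}\label{prop:tube}
There are bijections $\Psi_a\colon\cT_0\to\cT_a$ with the following properties.
\begin{enumerate}
\item $\Psi_a$ is the identity on $\cA$, and $\sigma\Psi_a=\Psi_{\sigma(a)}\sigma$. If $\bm g\in G(\bL)$ is $n$-constant at $y\in\cA$ and $\|z,y\|_V<n/2$, then $\Psi_a(gz)=\bm g(a)\Psi_a(z)$.
\item $\Psi_a$ preserves the relative position of two points, viewed in $W_{\mathrm{aff}}\backslash(\cA\times\cA)$. In particular it preserves all our metrics.
\item Extended by the identity on $\pi_1(G)$, it gives a bijection between the points of $\Gr_0$ and $\Gr_a$ in the tubes, which preserves relative positions. If locally closed perfect sub-ind-schemes of $\Gr_0^r$ and $\Gr_a^r$ lie in the tubes and their $\kb$-points correspond, then $\Psi_a$ is an isomorphism between them.
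\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1.} Call a lattice $\mathsf L\subset V\otimes L$ \emph{narrow} if $\pi^n\mathsf M\subset\mathsf L\subset\mathsf M$ for some lattice of the form $\mathsf M=\bigoplus_\chi\pi^{m_\chi}V_\chi\otimes\cO_L$. Through $\cO_L/\pi^n=\cO_a/t^n$, the submodule $\mathsf L/\pi^n\mathsf M$ defines a narrow lattice $\psi_a(\mathsf L)$ over $\cO_a$. For $\mathsf M\subset\mathsf M'$, the map $\mathsf M/\pi^n\to\mathsf M'/\pi^n$ is diagonal with entries powers of $\pi$, so it is the same over both fields. Comparing two choices of $\mathsf M$ with their sum, we see that $\psi_a$ is well defined, commutes with sums and preserves indices.

For $z\in\cA$ and $c\in\mathbb R$ put $V_{z,c}=\bigoplus_\chi\pi^{\lceil c-\chi(z)\rceil}V_\chi\otimes\cO_L$, and put $V_{gz,c}=gV_{z,c}$. The filtration $(V_{z,c})_c$ determines the point $z$ of the building. If $y\in\cA$ and $\|z,y\|_V<n/2$, then $V_{y,c+n/2}\subset V_{z,c}\subset V_{y,c-n/2}$, so $V_{z,c}$ is narrow. If $\bm g$ is $n$-constant at $y$, its matrix with respect to $V_{y,c-n/2}$ and $V_{gy,c-n/2}$ is constant modulo $t^n$. Therefore
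\[
\psi_a(gV_{z,c})=\bm g(a)\psi_a(V_{z,c}).
\]
Write $z=hz_0$, where $z_0\in\cA$ and $h$ is a product of root elements fixing $y$. Lift $h$ digit by digit. Then $\psi_a(V_{z,c})=V_{\bm h(a)z_0,c}$ for all $c$. So $\Psi_a(z):=\bm h(a)z_0$ is well defined and injective. It is surjective because every product of root elements over $L_a$ fixing $y$ is of the form $\bm h(a)$. This proves (1).

\emph{Step 2.} Let $z,z'\in\cT_0$, and let $\mu=z-z'$ in a common apartment. The average over $u\in[0,1]$ of the length of $(V_{z,u+c}+V_{z',u})/V_{z,u+c}$ is $\sum_\chi\max(0,c-\chi(\mu))$, summed over the weights of $V$ with multiplicity. This function of $c$ determines $\sum_\chi\chi(\mu)^2$. By Step 1, $\Psi_a$ is therefore a Euclidean isometry, and so it maps geodesics to geodesics. By construction it preserves the image of each point in $W_{\mathrm{aff}}\backslash\cA$.

Move $[z,z']$ and its image into $\cA$ by the simply connected group. We obtain two parametrized segments which are pointwise $W_{\mathrm{aff}}$-conjugate. Since $W_{\mathrm{aff}}$ is countable, one element works for two distinct parameters, hence for all. This proves (2).

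\emph{Step 3.} A point of $\Gr_0$ in the tube is represented by $h\dot w$ with $h$ as in Step 1, and its image is represented by $\bm h(a)\dot w$. With (2), this gives the first assertion of (3).

A proper morphism between perfectly finitely presented $\kb$-schemes which is bijective on $\kb$-points is a universal homeomorphism, hence an isomorphism \cite[Lemma 3.8]{BS}. So the finitely many lattices $gV_{x,c}$, $0\leq c<1$, together with $\kappa_G(g)$, embed $\Gr_a$ as a closed sub-ind-scheme of a product of lattice Grassmannians with $\pi_1(G)$. A bounded part of the tube involves only finitely many lattices $\mathsf M$. It thus suffices to show that $\psi_a$ has closed graph on the lattices of a given colength $j$ in $\mathsf M$ which contain $\pi^n\mathsf M$.

Consider the functor of chains $\mathsf M=\mathsf L_0\supset\dots\supset\mathsf L_j\supset\pi^n\mathsf M$ whose successive quotients $\mathsf L_i/\mathsf L_{i+1}$ are line bundles on the base. It is a closed subscheme of the proper Demazure resolution \cite[Section 8]{BS}, and it depends only on $\cO_L/\pi^n$. It maps onto the two spaces of lattices, and its image in their product is the graph of $\psi_a$.
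\end{proof}

\section{The distance from an affine Springer fiber to a flat}\label{s:distance}

In this section we work over a single field. For $\gamma$ regular semisimple and $z$ in the building, we put
\[
e(z):=\tfrac12\bigl(|z,\gamma z|+d(\gamma)\bigr).
\]
We show that $e(z)$ bounds the distance from $z$ to a flat attached to $\gamma$.

\subsection{Split centralizers}

\begin{Proposition}\label{prop:split}
Let $T\subset G_E$ be a split maximal torus with apartment $\cA(T)$. Let $\gamma\in T(E)$ be regular and $z\in\cB(E)$.
\begin{enumerate}
\item We have $e(z)\geq0$, and $e(z)\geq v(\beta(\gamma)-1)$ for every root $\beta$.
\item We have $\|z,\cA(T)\|_V\leq e(z)$. If $G$ has no factor of type $G_2$, then $\|z,\cA(T)\|\leq e(z)$.
\item If $\epsilon\in T(E)$ and $v(\chi(\epsilon)-1)>e(z)$ for all $\chi\in X^*(T)$, then $\epsilon$ fixes $z$.
\end{enumerate}
\end{Proposition}

\begin{proof}
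We may assume that $G$ is adjoint and $T=T_0$, and we write $U=U_0$. By continuity we may assume that $z$ has rational coordinates.

\emph{Step 1.} Cut $[z,\gamma z]$ into $N\geq1$ segments, each lying in a closed alcove and hence in an apartment $u\cA$ with $u\in U(E)$. After enlarging $E$, the subdivision points have the form $b_io$ with $b_i\in B_0(E)$ and $b_N=\gamma b_0$. Translating by $T(E)$, we may assume that $\nu:=b_0$ lies in $U(E)$. Each $b_{i-1}^{-1}b_i$ lies in $U(\cO_E)t_iU(\cO_E)$ for some $t_i\in T(E)$. Thus $z=\nu o$ and
\begin{equation}\label{eq:word}
\nu^{-1}\gamma\nu=u_0t_1u_1\cdots t_Nu_N,\qquad\gamma=t_1\cdots t_N,
\end{equation}
with $u_i\in U(\cO_E)$ and $\sum_i\sum_{\beta>0}|v(\beta(t_i))|=|z,\gamma z|$.

For each $i$ choose a basis of the root system consisting of roots $\alpha$ with $v(\alpha(t_i))\geq0$. Let $\overline T_i\supset T$ be the affine space over $\mathbb Z$ having these roots as coordinates. Then $(t_i,u_i)$ is an $\cO_E$-point of the affine space $Y=\prod_i\overline T_i\times U^{N+1}$. For $\beta>0$, write the function $\beta(t_1\cdots t_N)$ on $Y$ as a quotient $p_\beta/q_\beta$ of coprime monomials, and put $D_\beta=p_\beta-q_\beta$. Roots are primitive in $X^*(T)$, so the $D_\beta$ define distinct prime divisors, none of which lies in the toric boundary. Let $e_\beta\geq0$ be the valuation of $D_\beta$ at our point. Since $D_\beta=q_\beta(\beta(\gamma)-1)=p_\beta(1-\beta(\gamma)^{-1})$, we have
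\[
2e_\beta=\sum_i|v(\beta(t_i))|+v(1-\beta(\gamma))+v(1-\beta(\gamma)^{-1}),\qquad\sum_{\beta>0}e_\beta=e(z).
\]
These formulas prove (1).

\emph{Step 2.} Equation \eqref{eq:word} defines $\nu$ as a rational map from $Y$ to $U$, regular away from the boundary and the divisors $D_\beta=0$. Let $S$ be the local ring of $Y$ at one of these prime divisors. We claim that $\nu\in U(S)$ for a boundary divisor, and that $\nu\in u_\beta(D_\beta^{-1}S)\,U(S)$ for the divisor $D_\beta=0$.

In both cases at most one $t_i$ lies outside $T(S)$, so the word in \eqref{eq:word} lies in $U(S)\gamma U(S)$. Suppose that $D_\alpha\in S^\times$, and let $c',c''\in S$. If $\alpha(\gamma)\in S$, then $\alpha(\gamma)-1\in S^\times$ and
\[
u_\alpha(c')\gamma u_\alpha(c'')=u_\alpha(c)^{-1}\gamma u_\alpha(c),\qquad c=\frac{c'+\alpha(\gamma)c''}{\alpha(\gamma)-1}\in S.
\]
The case $\alpha(\gamma)^{-1}\in S$ is symmetric. Taking the roots in order of increasing height, we can thus remove by $U(S)$-conjugation every root coordinate $\alpha$ with $D_\alpha\in S^\times$. For a boundary divisor this leaves $\gamma$. For $D_\beta=0$ it leaves an element of $\gamma u_\beta(S)$, which is conjugate to $\gamma$ under $u_\beta(D_\beta^{-1}S)$. The claim follows.

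\emph{Step 3.} For a weight $\chi$ of $V$, let $k_\beta(\chi)$ be the largest $j$ such that $\chi-j\beta$ is a weight. Consider a matrix entry of $\nu$ in a row of weight $\chi$. By Step 2, its product with $\prod_\beta D_\beta^{k_\beta(\chi)}$ is regular in codimension one, hence on all of $Y$. Root strings of weights of $V$ have at most three elements, so $2k_\beta(\chi)-\langle\chi,\beta^\vee\rangle\leq2$. At our point the entry therefore has valuation at least
\[
-\sum_{\beta>0}k_\beta(\chi)e_\beta\geq-e(z)-\chi(y),\qquad\text{where }y:=\tfrac12\sum_{\beta>0}e_\beta\beta^\vee\in\cA.
\]
Thus $V_{z,0}\subset V_{y,-e(z)}$ over $E$. The set of weights of $V$ is symmetric, so this means $\|z,y\|_V\leq e(z)$. If there is no factor of type $G_2$, the same argument applies to the adjoint representation. This proves (2).

For (3), write $\alpha(\epsilon)=1+c_\alpha\prod_\beta D_\beta$ for the simple roots $\alpha$. Regard the $c_\alpha$ as further variables, and invert the functions $\alpha(\epsilon)$. By Step 2, $\nu^{-1}\epsilon\nu$ is regular in codimension one, hence everywhere. So it lies in $B_0(\cO_E)$ at our point, and $\epsilon$ fixes $z=\nu o$.
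\end{proof}

\subsection{Arbitrary centralizers}

\begin{Situation}\label{sit:torus}
Let $\gamma\in G(L)$ be regular semisimple with connected centralizer $T$. Let $A\subset T$ be the maximal split subtorus, $\Lambda=X_*(A)$, and $M$ the centralizer of $A$. Let $\cB_M(L)\subset\cB(L)$ be the union of the apartments of the split maximal tori of $M$. It is the set of points at which every $\lambda(\pi)$, $\lambda\in\Lambda$, has minimal Euclidean displacement. It is the product of the reduced building of $M$ with the vector space $\fa$ spanned by the translations $\lambda(\pi)$. By a \emph{flat} we mean an $\fa$-orbit in $\cB_M(L)$.
\end{Situation}

\begin{Proposition}\label{prop:flat}
There is a flat $\ff$, translated by $\gamma$, such that $\|z,\ff\|_V\leq e(z)$ for all $z\in\cB(L)$. If $G$ has no factor of type $G_2$, then moreover $\|z,\ff\|\leq e(z)$ for all $z\in\cB(L)$, and
\[
\|z,\ff\|_M\leq\tfrac12\bigl(|z,\gamma z|_M+d_M(\gamma)\bigr)\quad\text{for }z\in\cB_M(L).
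\]
\end{Proposition}

\begin{proof}
Let $E/L$ be the splitting field of $T$ and $I=\Gal(E/L)$. Fix one of the two norms, and write $\operatorname{dist}$ for its metric. For $z\in\cB(L)$, the points of $\cA(T)$ within distance $e(z)$ of $z$ form a nonempty $I$-stable convex set. So one such point $y$ lies in $\cA(T)^I$, which is an affine space under $\fa$.

If $E/L$ is wild, $y$ need not lie in $\cB(L)$. Let $\pr\colon\cB(E)\to\cB(L)$ be the Euclidean nearest point projection. We claim that $\operatorname{dist}(z,\pr y)\leq\operatorname{dist}(z,y)$. Choose an apartment of $\cB(L)$ containing $z$ and $\pr y$, and a linear form $\phi$ of dual norm $1$ with $\phi(\pr y-z)=\operatorname{dist}(z,\pr y)$. Then $\phi$ extends to $\cB(E)$ as a positive multiple of the Busemann function of a ray in this apartment. The extension is the composite of $\phi$ with a retraction from a chamber at infinity, so it is $1$-Lipschitz for $\operatorname{dist}$. The map $\pr$ does not increase Euclidean distances to points of the ray, so $\phi(\pr y)\leq\phi(y)$. The claim follows.

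The map $\pr$ is $1$-Lipschitz and commutes with $T(L)$. It therefore sends $\cB_M(E)$ to $\cB_M(L)$ and commutes there with $\fa$. So $\ff:=\pr(\cA(T)^I)$ is a flat, translated by $\gamma$, which satisfies the first two bounds. On $\cB_M(E)$ the map $\pr$ is the nearest point projection for $M$. The same argument in $M$ gives the last bound.
\end{proof}

\begin{Construction}[The central flat]\label{con:center}
Fix $\ell\geq0$ such that the closed convex set
\[
C(\gamma):=\{z\in\cB(L):|z,\gamma z|\leq\ell\}
\]
is nonempty, and put $e=\frac12(\ell+d(\gamma))$. For $y\in\ff$ we have $j|y,\gamma y|=|y,\gamma^jy|\leq j\ell+O(1)$, so $\ff\subset C(\gamma)$. Consider the flats $\ff'\subset C(\gamma)$ with $\|z,\ff'\|_V\leq e$ for all $z\in C(\gamma)$. They form a nonempty, closed, convex and bounded subset of the reduced building of $M$. Let $\ff_*$ be its circumcenter. It belongs to this subset. Hence $\ff_*$ is determined by the set $C(\gamma)$ together with its metrics and the action of $\Lambda$.
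\end{Construction}

\section{Conjugacy classes in the family}\label{s:classes}

We now consider an element of $G(\bL)$ which is $n$-constant along a path. We show that its centralizer and the sets $C$ do not vary in the family.

\begin{Situation}\label{sit:chain}
A \emph{chain} for $\bm\gamma\in G(\bL)$ consists of segments $[z_i,z_i^+]\subset\cA$, $i\in\mathbb Z/N$, and a factorization $\bm\gamma=\bm p_1\cdots\bm p_N$, where $\bm p_i$ is $n$-constant at $z_{i+1}$ and maps it to $z_i^+$. The segments $p_1\cdots p_{i-1}[z_i,z_i^+]$ then form a path from $z_1$ to $\gamma z_1$. We assume that $\bm\gamma$ has a chain with $\sum_i|z_i,z_i^+|\leq\ell$, that $\gamma$ is regular semisimple, and that
\[
n>2e,\qquad\text{where }e:=\tfrac12\bigl(\ell+d(\gamma)\bigr).
\]
\end{Situation}

We may subdivide a segment by inserting factors equal to $1$. We may also \emph{change frames}. Given $k_i$ with $k_i^{-1}[z_i,z_i^+]\subset\cA$, choose lifts $\bm k_i$ which are $n$-constant at both ends of this new segment, and replace $\bm p_i$ by $\bm k_i^{-1}\bm p_i\bm k_{i+1}$. This conjugates $\bm\gamma$ by $\bm k_1$.

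\subsection{Lifting parabolic subgroups}
Let $E/L$ be finite, and let $Q\subset G_E$ be a parabolic subgroup containing $T_E$. Subdivide so that each segment lies in a closed alcove over $E$. By the Iwasawa decomposition, we can change frames so that all the groups $(p_1\cdots p_{i-1})^{-1}Q(p_1\cdots p_{i-1})$ become the same standard parabolic subgroup. We denote it again by $Q=M_QU_Q$. Then every $p_i$ lies in $Q(E)$. Put
\[
e_{M_Q}:=\tfrac12\Bigl(\sum_i|z_i,z_i^+|_{M_Q}+d_{M_Q}(\gamma)\Bigr),
\]
where $d_{M_Q}(\gamma)$ refers to the Levi component of $\gamma$. Proposition \ref{prop:split}(1) for $M_Q$ gives $e_{M_Q}\geq0$.

\begin{Lemma}\label{lem:hensel}
There are $\bm u_i\in U_Q^-(\bE)$ with $u_i=1$, of depth at least $n-e+e_{M_Q}$ at $z_i$ and $z_i^+$, such that $\bm u_i^{-1}\bm p_i\bm u_{i+1}\in Q(\bE)$ for all $i\in\mathbb Z/N$.
\end{Lemma}

\begin{proof}
In this proof $\alpha$ runs over the roots of $U_Q^-$. The unknowns are the $\alpha$-coordinates of the $\bm u_i$, divided by the power of $\varpi$ of valuation $\max(-\alpha(z_i),-\alpha(z_i^+))$. The equations are the $\alpha$-coordinates of $\bm u_i^{-1}\bm p_i\bm u_{i+1}Q$ in the big cell of $G/Q$, divided by the power of $\varpi$ of valuation $-\alpha(z_i^+)$. This is a square system $\mathsf F(X)=0$ of power series with coefficients in $\bO^{(n)}$. Its constant terms vanish at $s=0$, so they have valuation at least $n$.

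Let $\mathsf J$ be the Jacobian matrix at $X=0$. At $s=0$ and before rescaling, it is the map $(Z_i)\mapsto(\Ad(p_i)Z_{i+1}-Z_i)$ on $(\mathfrak g/\mathfrak q)^N$. The determinant of this map is $\pm\det(1-\Ad\gamma\mid\mathfrak g/\mathfrak q)$. So the valuation of $\det\mathsf J$ at $s=0$ is
\[
e_Q=v\det(1-\Ad\gamma\mid\mathfrak g/\mathfrak q)+\sum_{i,\alpha}\max\bigl(0,\alpha(z_i^+-z_i)\bigr).
\]
Since $p_iz_{i+1}=z_i^+$, we have $\sum_{i,\alpha}\alpha(z_i^+-z_i)=-v\det(\Ad\gamma\mid\mathfrak g/\mathfrak q)$. The eigenvalues of $\gamma$ on $\mathfrak u_Q$ are inverse to those on $\mathfrak g/\mathfrak q$. Hence
\[
2e_Q=v\det(1-\Ad\gamma\mid\mathfrak u_Q\oplus\mathfrak g/\mathfrak q)+\sum_{i,\alpha}|\alpha(z_i^+-z_i)|\leq2e-2e_{M_Q}<n.
\]
As $\det\mathsf J\in\bO^{(n)}$, it has valuation $e_Q$ and its leading digit lies in $\kb^\times$. Therefore $X\mapsto X-\mathsf J^{-1}\mathsf F(X)$ is a contraction of the set $v(X)\geq n-e_Q$. In the original coordinates this map is defined over the complete ring $\bE$. Its iterates, starting from $0$, converge to the required solution.
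\end{proof}

\subsection{Centralizers}
From now on $E/L$ is the splitting field of $T$, and $I=\Gal(E/L)$.

\begin{Proposition}\label{prop:torus}
\begin{enumerate}
\item For each Borel subgroup $B\supset T_E$ there are $\bm g_B\in G(\bE)$ and $\bm h_B\in\bm g_BU_0(\bE)$ with the following properties: $g_BB_0g_B^{-1}=B$, the element $\bm g_B^{-1}$ is $(n-e)$-constant at $z_1$, and $\bm h_B^{-1}\bm\gamma\bm h_B$ is an $(n-e)$-constant element of $T_0(\bE)$.
\item The discriminant of $\bm\gamma$ is a unit of $\bL$ of valuation $d(\gamma)$, and $\bm\gamma$ lies in a unique maximal torus $\bT\subset G_{\bL}$.
\item The scheme $\Spec\bE$ is a connected component of the scheme of Borel subgroups containing $\bT$. In particular $\bE/\bL$ is Galois with group $I$ and splits $\bT$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Apply Lemma \ref{lem:hensel} to $Q=B$ and put $\bm g_B=\bm k_1\bm u_1$. Then $\bm g_B^{-1}\bm\gamma\bm g_B$ lies in $B_0(\bE)$. Its torus part $\bm\lambda$ is a product of $(n-e)$-constant elements of $T_0(\bE)$. By Proposition \ref{prop:split}(1) we have $v(\beta(\lambda)-1)\leq e<n-e$ for every root $\beta$. So $\beta(\bm\lambda)-1$ is a unit of $\bE$ of that valuation. Hence the unipotent part can be removed by $U_0(\bE)$-conjugation. This proves (1) and the first assertion of (2). The second follows from \cite[XIII, Th\'eor\`eme 3.1]{SGA}.

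The Borel subgroups containing $\bT$ form a torsor over $\Spec\bL$ under the Weyl group. By (1), $\Spec\bE$ maps to one of its connected components, and this map is finite and flat. The fiber of that component at $s=0$ contains the point $B$, whose residue field is $E$. So the component has degree at least $[E:L]$, and the map is an isomorphism.
\end{proof}

\subsection{Trivialization of the family}

\begin{Proposition}\label{prop:trivial}
There is $\bm g\in G(\bL)$, with $\kappa_G(\bm g(a))$ independent of $a$, such that $\bm m=\bm g^{-1}\bm\gamma\bm g$ has the following properties.
\begin{enumerate}
\item The objects attached to $m$ in Section \ref{s:distance} satisfy $A\subset T_0$, $\bm m\in M(\bL)$ and $\ff\subset\cA$.
\item For every $a\in\kb$ we have $\Psi_a(C(m))=C(\bm m(a))$, and $\Psi_a\circ m=\bm m(a)\circ\Psi_a$ on $C(m)$.
\end{enumerate}
\end{Proposition}

We first record the easy case.

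\begin{Lemma}\label{lem:easy}
Let $\bm m^0$ be a lift of a conjugate $m$ of $\gamma$. If $\bm m^0$ satisfies (1) and is $n$-constant on $\ff$, then it satisfies (2).
\end{Lemma}

\begin{proof}
By Proposition \ref{prop:tube}, the map $\Psi_a$ intertwines $m$ and $\bm m^0(a)$ on the open sets $\|z,\ff\|_V<n/2$, and it preserves displacements there. So $C(\bm m^0(a))$ meets this open set in $\Psi_a(C(m))$. By Proposition \ref{prop:flat}, the intersection lies in the closed set $\|z,\ff\|_V\leq e$. It is thus open and closed in the convex set $C(\bm m^0(a))$, and it is nonempty.
\end{proof}

Over $W(\kb)$, the group $G$ is the product of groups of type $G_2$ and of a group without such factors. It suffices to prove Proposition \ref{prop:trivial} for each factor, keeping $e$ and replacing $\ell$ by $2e$ minus the discriminant valuation in that factor. Indeed, by Proposition \ref{prop:split}(1) the other factors contribute nonnegatively to $e$. So the projected chain satisfies the new bound, and the set $C$ lies in the product of the new sets.

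\begin{proof}[Proof of Proposition \ref{prop:trivial} when there is no factor of type $G_2$]
Apply Lemma \ref{lem:hensel} over $L$ to a parabolic subgroup $Q$ with Levi factor $M$. After the change of frames we write $M$ for the standard Levi factor. Let $\bm m_i$ be the Levi component of $\bm u_i^{-1}\bm p_i\bm u_{i+1}$. It is $(n-e+e_M)$-constant at $z_{i+1}$ and maps this point to $z_i^+$. Since the discriminant is a unit, the component in $U_Q(\bL)$ of the product of the $\bm u_i^{-1}\bm p_i\bm u_{i+1}$ can be removed by $U_Q(\bL)$-conjugation. So $\bm\gamma$ is conjugate to $\bm m=\bm m_1\cdots\bm m_N$. The torus $A$ attached to $m$ is the maximal central torus of $M$.

Take a point $y$ in the flat $\ff$ of $m$, and put $y_i=(m_1\cdots m_{i-1})^{-1}y$ for $1\leq i\leq N+1$. Each segment lies in a closed alcove, so a change of frames by elements of $M(L)$ fixing the segments moves $y_1,\dots,y_N$ into $\cA$. Then $\ff\subset\cA$ and $y_{N+1}\in\ff$. The point $m_1\cdots m_{i-1}z_i$ is joined to its image under $m$ by a path of $M$-length $\sum_j|z_j,z_j^+|_M$. Proposition \ref{prop:flat} therefore gives $\|z_i,y_i\|_M\leq e_M$. By Lemma \ref{lem:lift}, $\bm m_i$ is $(n-e)$-constant at $y_{i+1}$. As $m_iy_{i+1}=y_i$, the product $\bm m$ is $(n-e)$-constant at $y_{N+1}$.

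By Lemma \ref{lem:lift} again, $\bm m=\bm m^0\bm\epsilon$, where $\bm m^0\in M(\bL)$ is $n$-constant on $\ff$ and $\bm\epsilon$ has depth at least $n-e$ at every point of $\ff$. Hence $\bm\epsilon(a)$ fixes every $z$ with $\|z,\ff\|<n-e$. By Lemma \ref{lem:easy} and Proposition \ref{prop:flat}, the set $C(\bm m^0(a))=\Psi_a(C(m))$ lies in the region $\|z,\ff\|\leq e$. Since $e<n-e$, the connectedness argument of Lemma \ref{lem:easy} gives $C(\bm m(a))=C(\bm m^0(a))$. The two elements act in the same way on this set.

Finally, the conjugating element is a product of constant lifts and unipotent elements. So its Kottwitz invariant is independent of $a$.
\end{proof}

\subsection{Groups of type \texorpdfstring{$G_2$}{G2}}
Let $G$ be of type $G_2$. The bound for $\|\cdot\|$ is now unavailable, so we arrange for the error term to lie in the centralizer.

Choose $g\in G(L)$ such that $m=g^{-1}\gamma g$ has $A\subset T_0$ and $\ff\subset\cA$. Let $\bm m^0\in M(\bL)$ be a lift of $m$ which is $n$-constant on $\ff$. It has a chain with the single segment $[y,my]$, $y\in\ff$. So Proposition \ref{prop:torus} applies to it and gives a torus $\bT^0$. For $\rho>0$ put
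\[
\bT^0_\rho:=X_*(T)\otimes(1+\mathfrak m_\rho)\subset\bT^0(\bE),\qquad\mathfrak m_\rho:=\{\bm c\in\bE:v(\bm c)\geq\rho\},
\]
and let $\bT^0_{>0}$ be the union of these groups.

Let $\bm h$ and $\bm h^0$ diagonalize $\bm\gamma$ and $\bm m^0$ as in Proposition \ref{prop:torus}(1), for corresponding Borel subgroups. Multiplying $\bm h^0$ by an $n$-constant element of $T_0(\bE)$, we may assume that $h=gh^0$. Then $\bm g_1=\bm h(\bm h^0)^{-1}$ satisfies
\[
\bm g_1^{-1}\bm\gamma\bm g_1=\bm m^0\bm\epsilon,\qquad\bm\epsilon\in\bT^0_{n-e}.
\]
For $\tau\in I$, the element $\bm z_\tau=\bm g_1^{-1}\tau(\bm g_1)$ normalizes $\bT^0$ and has fiber $1$ at $s=0$. It lies in $\bT^0(\bE)$ because $\Spec\bE$ is connected. It lies in $\bT^0_{>0}$ because units of $\bE$ have leading digit in $\kb$.

\begin{Lemma}\label{lem:G2}
The cocycle $(\bm z_\tau)$ is trivial in $H^1(I,\bT^0_{>0})$.
\end{Lemma}

\begin{proof}
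The group $\bT^0_{>0}$ is uniquely divisible by integers prime to $p$. So we may restrict to the wild inertia group $I_1$, which is a $p$-subgroup of the dihedral group of order $12$. If a subgroup $J$ is trivial or generated by a reflection, then the hexagonal lattice $X_*(T)$ is free over $\mathbb Z[J]$. Modules of the form $X_*(T)\otimes(-)$ then have no higher $J$-cohomology. This settles the case $I_1=J$.

Otherwise $I_1=\langle\vartheta\rangle\times J$ with $J$ as above, where $\vartheta$ is a rotation of order $p\in\{2,3\}$, and $J\neq1$ only if $p=2$. In particular $T$ is anisotropic.

\emph{Step 1.} For $\tau\neq1$ in $I$ put $b_\tau=v(\tau\varpi/\varpi-1)$, computed in $E$. It is zero outside $I_1$. Put $b=b_\vartheta>0$ and $b_{\max}=\max_\tau b_\tau$. If $J\neq1$, choose its generator to be a reflection with the larger value of $b_\tau$. The other reflection in $I_1$ then has $b_\tau\leq b$, since $\vartheta$ is the product of the two. In all cases $\sum_{\tau\neq1}b_\tau\leq b_{\max}+2b$.

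Put $r_\beta=v(\beta(\gamma)-1)$. Each $\beta(\gamma)$ has norm $1$ under $\langle\vartheta\rangle$, so $r_\beta\geq b$ by Hilbert's Theorem 90. In the same way $r_\beta\geq b_\tau$ if $\tau\in I_1$ is the reflection in $\beta$. There are six positive roots, so
\[
n-1\geq d(\gamma)\geq2(b_{\max}+5b)\quad\text{and}\quad n-e>e\geq6b.
\]
Let $\tau\in I$, and let $\bm c$ be the digit by digit lift of $\tau\varpi\in E$. The product $\prod_{\tau'\in I}(\bm c-\tau'\varpi)$ in $\bE$ is the value at $\bm c$ of the lifted Eisenstein polynomial, so it has valuation at least $n$. Each factor has valuation at most that of its fiber at $0$. Hence
\[
v(\bm c-\tau\varpi)-v(\varpi)\geq n-1-\sum_{\tau'\neq1}b_{\tau'}\geq5b.
\]
Thus $\tau\varpi/\varpi\in\bO^{(5b)}$. By Remark \ref{rem:constant}, the action of $I$ preserves $5b$-constancy.

\emph{Step 2.} We show that $\bm z_\tau\in\bT^0_{5b}$. It suffices to show that $\bm h_B^{-1}\tau(\bm h_B)\in N_G(T_0)(\bE)$ is $5b$-constant, because the same proof applies to $\bm h^0$ and the fibers at $0$ agree. The element $\bm h_{\tau B}^{-1}\tau(\bm h_B)$ is the torus part of $\bm g_{\tau B}^{-1}\tau(\bm g_B)\in B_0(\bE)$, so it is $5b$-constant by Step 1. Joining $B$ to $\tau B$ by a gallery, we are left with $\bm h_B^{-1}\bm h_{B'}$ for adjacent $B,B'$, separated by a root $\beta$.

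This element is the component in $N_G(T_0)$ of the Bruhat decomposition of $\bm g_B^{-1}\bm g_{B'}$. The latter lies in a standard parabolic subgroup with Levi factor $\GL_2$. After rescaling by monomials, its Levi component lies in $\GL_2(\bO^{(n-e)})$. If $\bm c$ is its lower left entry, which is invertible, then the Bruhat component is antidiagonal with entries $\bm c$ and $-\det/\bm c$. So it is $(n-e-j)$-constant, where $j=v(c)$.

Now $j$ is the distance from the projection of $z_1$ to the apartment of $T$, in the tree of the parabolic subgroup generated by $B$ and $B'$. The fixed set of $\gamma$ in this tree is the $r_\beta$-neighborhood of that apartment, and $\gamma$ moves the projection of $z_1$ by at most $\ell$. Therefore $j\leq r_\beta+\ell/2$, and
\[
n-e-j>e-\ell/2-r_\beta=d(\gamma)/2-r_\beta\geq5b.
\]

\emph{Step 3.} Put $\omega=\prod_{\tau\in J}\tau\varpi$. By \cite[IV, Proposition 3]{Se}, the fiber at $0$ of $\vartheta^i\omega/\omega-1$ has valuation $\sum_{\tau\in J}b_{\vartheta^i\tau}\leq2b/(p-1)$ for $0<i<p$. By Step 1 this element is a unit of $\bE$ of the same valuation. So
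\[
\theta:=\prod_{i=1}^{p-1}\frac{\omega}{\omega-\vartheta^i\omega}\in\bE^J\quad\text{satisfies}\quad v(\theta)\geq-2b,\qquad\sum_{\tau\in\langle\vartheta\rangle}\tau(\theta)=1.
\]
By the vanishing of $J$-cohomology, we may assume that our cocycle is a cocycle of $\langle\vartheta\rangle$ in $(\bT^0_\rho)^J$ with $\rho=5b$. Represent it modulo $\bT^0_{2\rho}$ by $J$-invariant elements $Z_\tau\in X_*(T)\otimes\mathfrak m_\rho$. Then $Z=\sum_\tau\tau(\theta)Z_\tau$ has valuation at least $\rho-2b$, and $Z_\tau\equiv Z-\tau Z$ modulo $\mathfrak m_{2\rho-2b}$. The class of $Z$ in $\bT^0_{\rho-2b}/\bT^0_{2\rho-4b}$ lifts to a $J$-invariant element. Modifying the cocycle by its coboundary replaces $\rho$ by $2\rho-4b$. This doubles $\rho-4b>0$, so the process converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trivial} for $G_2$]
By Lemma \ref{lem:G2}, there is $\bm g\in G(\bL)\cap\bm g_1\bT^0(\bE)$. Then $\bm m=\bm g^{-1}\bm\gamma\bm g=\bm m^0\bm\epsilon$. Both $\bm m(a)$ and $\bm m^0(a)$ have discriminant valuation $d(\gamma)$, and $n-e>e$. So Proposition \ref{prop:split}(3) shows that $\bm\epsilon(a)$ fixes both $C(\bm m(a))$ and $C(\bm m^0(a))$ pointwise. These sets are therefore equal, and we conclude by Lemma \ref{lem:easy}.
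\end{proof}

\section{Affine Springer fibers and twisted \texorpdfstring{$\kappa$}{kappa}-orbital integrals}\label{s:proofs}

In this section we apply Proposition \ref{prop:trivial} to a family joining $\delta$ and $\delta'$, descend to $k$, and examine the sharpness of the bound.

\subsection{Twisted affine Springer fibers}\label{ss:polygons}
The fiber $X^w_\delta$ lies in the affine flag variety of $\Res_{\wt\cO/\cO}\cP$, which becomes $\Gr_0^r$ over $\kb$. It consists of the $(g_j)_{j\in\mathbb Z/r}$ for which $g_j^{-1}\sigma^j(\delta)g_{j+1}$ lies in the double coset of $\sigma^j(w)$. We replace $g_j$ by $\delta\sigma(\delta)\cdots\sigma^{j-1}(\delta)g_j$ and write $\inv$ for the relative position. Then $(X^w_\delta)_{\kb}$ becomes
\[
X(\gamma):=\bigl\{(g_j)_{j\in\mathbb Z}:\ g_{j+r}=\gamma g_j,\ \inv(g_j,g_{j+1})=\sigma^j(w)\bigr\}\subset\Gr_0^r,
\]
with Frobenius $(g_j)\mapsto(\delta\sigma(g_{j-1}))$. If $r\ell_x(w)\leq\ell$, then every point $g_jx$ lies in $C(\gamma)$.

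Let $\eta\in T(L)$ represent a class $\xi\in\cD_\delta\subset B(T_\delta)$. Then $X^w_{\delta(\xi)}$ is the $k$-form of $X(\gamma)$ with Frobenius $(g_j)\mapsto(\eta\delta\sigma(g_{j-1}))$; see the beginning of the proof of \cite[Proposition 5.2]{BI}.

\subsection{Proof of Theorem \ref{thm:main}}
Put $\ell=r\max(\ell_x(w_0),\ell_x(w))$, taking $w=w_0$ for part (1). Then $n>\ell+d(\gamma)=2e$.

\emph{Step 1. The family.} Let $\wt\bO=\bO^{\sigma^r}$, which is the ring $\bO$ formed with $\wt k$ in place of $\kb$. It surjects onto the fiber product of $\wt\bO/t^n$ and $\wt\cO\times\wt\cO'$ over $(\wt\cO/\pi^n)^2$. The kernel lies in $t\wt\bO$, so it defines a henselian pair. As $\cP$ is smooth, there are $\bm h_i\in\cP(\wt\bO)$, constant modulo $t^n$, with fibers $h_i$ and $h_i'$ at $0$ and $1$.

Put $\bm\delta=\bm h_1\dot w_0\bm h_2$ and $\bm\gamma=N(\bm\delta)$. The factors $\sigma^j(\bm h_1)$ and $\sigma^j(\dot w_0\bm h_2)$ of $\bm\gamma$ are $n$-constant at $x$. They form a chain with all $z_i=x$ and total length $r\ell_x(w_0)$. So we are in Situation \ref{sit:chain}, and $\kappa_G(\bm\gamma(a))$ is independent of $a$.

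By Proposition \ref{prop:torus}, $\gamma'=\bm\gamma(1)$ is regular semisimple with $d(\gamma')=d(\gamma)$. The semilinear automorphism $\Ad(\bm\delta)\sigma$ fixes $\bm\gamma$, so it acts on $\bT$ and on the scheme of Borel subgroups containing $\bT$. All components of this scheme are isomorphic to $\Spec\bE$. Hence $\sigma$ extends to $\bE$, and $\Ad(\bm\delta)\sigma$ acts on $X_*(\bT_{\bE})$. Each $E_a$ is a field with $\Gal(E_a/L_a)=I$. Specializing at $0$ and $1$ thus gives the isomorphism in (1). It commutes with the maps to $\pi_1(G)$, so it identifies $\cD_\delta$ with $\cD_{\delta'}$ by Tate--Nakayama duality \cite[Remark 5.1]{BI}. It does not depend on $w$.

\emph{Step 2. The isomorphism over $\kb$.} Take $\bm g$ and $\bm m$ as in Proposition \ref{prop:trivial}. Some element of $M(L)$ fixing $\ff$ moves the central flat $\ff_*$ into $\cA$. Conjugating by a lift of it which is $n$-constant on $\ff$ preserves the conclusions of that proposition. So we may assume that $\ff_*\subset\cA$. By Propositions \ref{prop:tube} and \ref{prop:trivial}, we have $\Lambda$-equivariant isomorphisms
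\[
\Psi_a\colon X(m)\simeq X(\bm m(a)).
\]
The torus $A$ is the maximal split torus centralizing $\bm m(a)$, since it has the right dimension by Proposition \ref{prop:torus}(3). Moreover $\Psi_a\colon C(m)\to C(\bm m(a))$ is a $\Lambda$-equivariant isometry for all our metrics. By Construction \ref{con:center}, $\ff_*$ is therefore the central flat of $\bm m(a)$ for every $a$.

\emph{Step 3. Variation of the Frobenius.} Let $\lambda\in X_*(\bT_{\bE})$ represent $\xi$, and put $\bm\eta=N_{\bE/\bL}(\lambda(\varpi))\in\bT(\bL)$. The Kottwitz invariant of every fiber of $\bm\eta$ is the class of $\lambda$. Put $\bm c=\bm g^{-1}\bm\eta\bm\delta\sigma(\bm g)$. Then $\bm c\,\sigma(\bm m)\bm c^{-1}=\bm m$, so we have bijections
\[
\Phi_a\colon X\bigl(\bm m(\sigma^{-1}a)\bigr)\to X(\bm m(a)),\qquad(g_j)\mapsto\bigl(\bm c(a)\sigma(g_{j-1})\bigr).
\]
Here $\Phi_0$ and $\Phi_1$ are the Frobenius maps of $X^w_{\delta(\xi)}$ and $X^w_{\delta'(\xi)}$. Each $\bm c(a)$ conjugates $\sigma(A)$ to $A$ and, by Step 2, maps $\sigma(\ff_*)$ onto $\ff_*$.

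In particular $c\in M(L)N_G(T_0)(L)$. Lifting the two factors, we obtain a lift $\bm c^0$ of $c$ which is $n$-constant on $\sigma(\ff_*)$ and conjugates $\sigma(A)$ to $A$. The element $\bm\phi=\bm c(\bm c^0)^{-1}$ normalizes $A$ and has fiber $1$ at $0$, so it lies in $M(\bL)$. Each $\bm\phi(a)$ stabilizes $\ff_*$. It acts there by a translation, which is read off from the valuations of the characters of $M$. These valuations do not depend on $a$, and neither does $\kappa_G(\bm\phi(a))$. So $\bm\phi(a)$ fixes $\ff_*$ pointwise and has trivial Kottwitz invariant.

Fix $y\in\ff_*$, and let $\cM$ be the centralizer of $A$ in $\cP_y$. We have shown that $\bm\phi(a)\in\cM(\cO_a)$ for all $a$, hence $\bm\phi\in\cM(\bO)$. Let $L^n\cM$ be the perfect algebraic group with $\kb$-points $\cM(\cO_L/\pi^n)$. The reduction of $\bm\phi$ modulo $t^n$ is a morphism
\[
\Spec R\to L^n\cM,\qquad a\mapsto\phi_a,\qquad\text{with }\phi_0=1.
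\]
The group $L^n\cM$ acts on the modules $V_{y',u}/\pi^n$ for all $y'\in\ff_*$ and $u\in\mathbb R$. It therefore acts on the points of $\Gr_a$ at $V$-distance less than $n/2$ from $\ff_*$, compatibly with $\Psi_a$ and with $\Lambda$. Proposition \ref{prop:tube}(1), applied to $\bm c^0$, now gives
\begin{equation}\label{eq:frob}
\Psi_a^{-1}\circ\Phi_a\circ\Psi_{\sigma^{-1}a}=\phi_a\circ\Phi_0.
\end{equation}
In particular every $\phi_a$ stabilizes $X(m)$.

\emph{Step 4. Descent.} The map $\varphi=\Ad(c)\sigma$ stabilizes $M$ and $\ff_*$, so it is a $\sigma$-semilinear automorphism of the parahoric group scheme $\cM_{\cO_L}$. We have $\Phi_0h\Phi_0^{-1}=\varphi(h)$ for $h\in L^n\cM(\kb)$ stabilizing $X(m)$. Let $H\subset L^n\cM$ be the subgroup generated by the $\varphi^j(\phi_a)$, for $j\in\mathbb Z$ and $a\in\kb$. It is generated by irreducible constructible sets containing $1$, so it is closed and connected. It is stable under $\varphi$ and stabilizes $X(m)$.

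For $h\in H(\kb)$, the map $\Ad(h)\varphi$ has finitely many fixed points on $L^n\cM$. Indeed, it is $\sigma$-semilinear on each graded piece of the congruence filtration, and these pieces are of finite type. So all $\varphi$-conjugacy classes in $H$ are open, and there is only one (Lang's theorem). Write $\phi_1=h^{-1}\varphi(h)$ with $h\in H(\kb)$. By \eqref{eq:frob},
\[
\Phi_1\circ(\Psi_1h^{-1})=\Psi_1\,\phi_1\,\varphi(h)^{-1}\,\Phi_0=(\Psi_1h^{-1})\circ\Phi_0.
\]
Thus $\Psi_1h^{-1}$ descends to an isomorphism $X^w_{\delta(\xi)}\simeq X^w_{\delta'(\xi)}$ over $k$. It is $\Lambda$-equivariant because $h$ centralizes $A$. \qed

\subsection{Proof of Theorem \ref{thm:integrals}}
The measures give volume $1$ to $\cP(\wt\cO)$ and to the kernel of the Kottwitz homomorphism $T_\delta(F)\twoheadrightarrow(X_*(T_\delta)_I)^\sigma$. The group $\Lambda_\delta(k)$ acts freely on $X^w_{\delta(\xi)}(k)$. Unfolding the integral gives
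\[
TO_{\delta(\xi)}(1_w)=\frac{\bigl|\Lambda_\delta(k)\backslash X^w_{\delta(\xi)}(k)\bigr|}{\bigl[(X_*(T_\delta)_I)^\sigma:\Lambda_\delta(k)\bigr]}.
\]
By Theorem \ref{thm:main}, the numerator and the denominator are the same for $\delta'$. Multiplying by $\kappa(\xi)^{-1}$ and summing over $\xi\in\cD_\delta$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $\alpha$ be a simple root, $M$ the corresponding Levi subgroup and $\iota\colon\SL_2\to M$ the corresponding homomorphism. If $q=|k|$ is large, there is $t_0\in T_0(\cO)$ with $\alpha(t_0)=1$ and $\beta(t_0)\not\equiv1\bmod\pi$ for all roots $\beta\neq\pm\alpha$. Take $u\in1+\pi\cO$ with $\Delta:=u^{-1}-u\neq0$. The number $j=v(\Delta)$ can be arbitrarily large. Choose $c\in\cO$ such that $Y^2-Y+c$ is irreducible over $k$. Put
\[
\gamma=t_0\,\iota\begin{pmatrix}0&-1\\1&u+u^{-1}\end{pmatrix},\qquad\gamma'=t_0\,\iota\begin{pmatrix}0&-1\\1&u+u^{-1}-c\Delta^2\end{pmatrix}.
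\]
Then $\gamma$ is conjugate to $t_0\alpha^\vee(u)$. So $d(\gamma)=2j$ and $\gamma\equiv\gamma'\bmod\pi^{2j}$.

The substitution $X=u+\Delta Y$ turns the characteristic polynomial of the second matrix into $\Delta^2\bigl(Y^2-Y+c(u+\Delta Y)\bigr)$. So this matrix generates the order of conductor $\pi^j$ in the unramified quadratic extension of $F$. In the tree of $M$ over $F$, the element $\gamma$ fixes the vertices within distance $j$ of an apartment, whereas $\gamma'$ fixes those within distance $j$ of a vertex. The roots outside $M$ contribute units to the discriminants. Parabolic descent to $M$ therefore gives
\[
SO_\gamma(1_{G(\cO)})=q^j,\qquad SO_{\gamma'}(1_{G(\cO)})=1+(q+1)\frac{q^j-1}{q-1}>q^j.
\]
This proves the theorem. \qed

\begin{Remark}\label{rem:length}
For $G=\SL_2$ no condition on $k$ is needed. The two affine Springer fibers are then not isomorphic, since only the first has infinitely many $k$-points.

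The same group shows that a term in $\ell_x$ is necessary. For $i\geq1$, the element $\gamma=\left(\begin{smallmatrix}u&\pi^{-i}\\0&u^{-1}\end{smallmatrix}\right)$ has type $w_0$ with $\ell_o(w_0)=2i$. The element $\gamma'=\gamma\left(\begin{smallmatrix}1&0\\-c\Delta^2\pi^i&1\end{smallmatrix}\right)$ has trace $u+u^{-1}-c\Delta^2$. These elements are $n$-congruent for $n=d(\gamma)+\ell_o(w_0)/2$, yet one is split and the other is elliptic.
\end{Remark}

\begin{thebibliography}{SGA3}
\bibitem[Ba]{Ba} K. Bando, \emph{Relation between the two geometric Satake equivalence via nearby cycle}, arXiv:2203.12762.
\bibitem[BI]{BI} S. Bartling and K. Ito, \emph{Close fields, affine Springer fibers and fundamental lemmas}, arXiv:2603.18574.
\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017), 329--423.
\bibitem[Bo]{Bo} A. Bouthier, \emph{G\'eom\'etrisation du lemme fondamental pour l'alg\`ebre de Hecke}, arXiv:1502.07148.
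\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972), 5--251.
\bibitem[Ch]{Ch} J. Chi, \emph{Geometry of Kottwitz--Viehmann varieties}, arXiv:1805.08770.
\bibitem[De]{De} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.
\bibitem[dST]{dST} M. de la Salle and R. Tessera, \emph{Local-to-global rigidity of Bruhat--Tits buildings}, arXiv:1512.02775.
\bibitem[GL]{GL} S. Gaussent and P. Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math. J. 127 (2005), 35--88.
\bibitem[Ka]{Ka} D. Kazhdan, \emph{Representations of groups over close local fields}, J. Analyse Math. 47 (1986), 175--179.
\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988), 129--168.
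\bibitem[Le]{Le} B. Lemaire, \emph{Int\'egrales orbitales sur $GL(N)$ et corps locaux proches}, Ann. Inst. Fourier 46 (1996), 1027--1056.
\bibitem[Ng]{Ng} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010), 1--169.
\bibitem[Se]{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.
\bibitem[SGA3]{SGA} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Mathematics 152, Springer, 1970.
\end{thebibliography}

\end{document}
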